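\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the solvability criterion for quasilinear
elliptic inequalities with a nonlocal term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu, Karageorgis and Singh determined the exponents $p>0$, $q\in\R$ and
$\alpha\in(0,N)$ for which $-{\rm div}[\A(\nabla u)]\geq (I_\alpha*u^p)u^q$
has a positive solution in $\R^N$ or in an exterior domain, for a class of
operators containing the $m$-Laplacian. We give a short self-contained proof.
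The necessary conditions come from one inequality for the geometric mean of $u$
over annuli. Radial functions with prescribed flux supply both the lower bounds
and the solutions. One hypothesis on the operator turns out to be superfluous.
\end{abstract}

\section{Introduction}

This note deals with positive solutions of
\begin{equation}\label{main}
L_\A u=-{\rm div}[\A(x,u,\nabla u)]\geq (I_\alpha*u^p)u^q\quad\mbox{ in }\Omega,
\end{equation}
where $p>0$, $q\in\R$ and $0<\alpha<N$. The open set $\Omega\subset\R^N$,
$N\geq1$, has bounded complement, so it is an exterior domain or the whole
space. The nonlocal term is the Riesz potential
$$
(I_\alpha*u^p)(x)=A_\alpha\int_\Omega\frac{u^p(y)}{|x-y|^{N-\alpha}}\,dy,
$$
with a constant $A_\alpha>0$ whose value plays no role. Two classes of
Carath\'eodory fields $\A$ will occur.

\begin{definition}
Let $m>1$ and $m'=m/(m-1)$.
\begin{itemize}
\item $\A$ is $W$-$m$-$C$ (weakly $m$-coercive) if
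$\A(x,u,\eta)\cdot\eta\geq c_0|\A(x,u,\eta)|^{m'}$ for a fixed $c_0>0$.
\item $\A$ is $(H_m)$ if $\A=a(|\eta|)\eta/|\eta|$, where $a$ is continuous and
nondecreasing on $[0,\infty)$ and, for some $M>1$,
$$
a(t)\leq Mt^{m-1}\ \mbox{ for }t\geq0,\qquad
a(t)\geq M^{-1}t^{m-1}\ \mbox{ for }0\leq t\leq1.
$$
\end{itemize}
\end{definition}

In the notation of \cite{GKS}, $a(t)=tA(t)$. The $m$-Laplace operator is
$(H_m)$, and so is the $m$-mean curvature operator,
$a(t)=t^{m-1}/\sqrt{1+t^m}$, when $m\geq2$. An $(H_m)$ field is $W$-$m$-$C$,
because $a(t)^{m'}\leq M^{1/(m-1)}\,ta(t)$.

\begin{definition}\label{sol}
A positive function $u\in C(\Omega)\cap W^{1,1}_{loc}(\Omega)$ is a solution of
\eqref{main} if:
\begin{itemize}
\item[\rm(a)] $\A(x,u,\nabla u)$, $L_\A u$ and $f:=(I_\alpha*u^p)u^q$ are
locally integrable, and
\begin{equation}\label{tail}
\int_\Omega\frac{u^p(y)}{1+|y|^{N-\alpha}}\,dy<\infty;
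\end{equation}
\item[\rm(b)] every nonnegative $\varphi\in C_c^\infty(\Omega)$ satisfies
\begin{equation}\label{weak}
\int_\Omega\A(x,u,\nabla u)\cdot\nabla\varphi\geq\int_\Omega f\varphi;
\end{equation}
\item[\rm(c)] $\A(x,u,\nabla u)\cdot\nabla u\in L^1_{loc}(\Omega)$, and
\eqref{weak} also holds for $\varphi=u^{1-m}\psi$ with
$0\leq\psi\in C^1_c(\Omega)$.
\end{itemize}
\end{definition}

\begin{remark}\rm
Item (c) is not written in the definition of \cite{GKS}, but it is used there:
the basic estimate \cite[Proposition 3.1]{GKS} is obtained by inserting such a
test function. We make it explicit because continuous distributional solutions
of $\Delta_mu=0$, $m\neq2$, can have infinite energy on every open set
\cite[Theorem 1.2]{CT}. Neither the argument of \cite{GKS} nor ours applies to
solutions of infinite energy. For $u\in W^{1,m}_{loc}(\Omega)$, item (c) follows
from (b) by density. For $(H_m)$ fields its second half follows from its first,
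by Lemma~\ref{test}.
\end{remark}

Inequalities with the local right-hand side $|x|^\sigma u^q$ were studied by
Mitidieri and Pohozaev \cite{MP} and by Bidaut-V\'eron and Pohozaev \cite{BP}.
Moroz and Van Schaftingen \cite{MV} found the exact range of solvability of
\eqref{main} for the Laplacian. Ghergu, Karageorgis and Singh \cite{GKS}
extended it to $(H_m)$ fields satisfying one further condition. Later
developments include \cite{GKS2}, the monograph \cite{G22}, and Ghergu's recent
work \cite{G26} on double phase operators.

The proof in \cite{GKS} divides the nonexistence range into regions. These are
treated by several different applications of H\"older's inequality and by three
results quoted from \cite{BP}, namely two pointwise lower bounds and a Liouville
theorem. Existence is obtained from two families of functions, one of which
carries a logarithmic correction. We shorten this in three ways.
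\begin{itemize}
\item We measure $u$ on an annulus by its geometric mean $G$. The average of
$u^s$ is at least $G^s$ for \emph{every} real $s$, so a single scalar inequality
serves for all $p$ and $q$.
\item We prescribe the flux $\A(\nabla v)$ of a radial function $v$, instead of
$v$ itself. One lemma then gives both lower bounds and the solutions, and $a$ is
never differentiated.
\item One power-like profile covers the whole existence range.
\end{itemize}

The underlying tools are classical. The test function $u^{1-m}\phi^m$ and the
bound \eqref{cacc} come from \cite{BP,GKS}, and from \cite{MV} when $m=2$.
Averaging $\log u$ is familiar from Moser's proof of the Harnack inequality. The
vanishing-tail argument in Section~\ref{s4} is a standard device of \cite{MP}.
Comparison with a radial barrier, improved by a logarithm in the critical case,
appears in \cite{BP,AS,GKS,G26}. Small power-like supersolutions are used in
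\cite{GKS} for part of the range and in \cite{G26} for large $p$ and $q$.
Lemma~\ref{riesz} is a case of \cite[Lemma A.1]{MV}. We prove everything that we
use. The results of \cite{GKS} on bounded domains and on systems are not
considered here.

The results are stated in Section~\ref{s2}, the lemmas occupy Section~\ref{s3},
and Sections~\ref{s4}--\ref{s6} give the proofs. The letters $c,C$ stand for
positive constants that may change from line to line. They never depend on $x$,
$R$ or $\e$.

\section{Main Results}\label{s2}

\subsection{Nonexistence of solutions}

The next two statements contain \cite[Theorems 2.1 and 2.2]{GKS}, phrased as
necessary conditions.

\begin{theorem}\label{t1}
Let $\A$ be $W$-$m$-$C$ and suppose that \eqref{main} has a positive solution.
Then:
\begin{itemize}
\item[\rm(i)] $p+q>m-1$;
\item[\rm(ii)] if $q=m-1$, then $\alpha\leq N-m$;
\item[\rm(iii)] if $q<m-1$, then $q>m-1-\frac{N-m-\alpha}{N}p$.
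\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $\A$ be $(H_m)$ and suppose that \eqref{main} has a positive solution. Then
$N>m$ and
\begin{equation}\label{C1}
p>\frac{\alpha(m-1)}{N-m},\qquad p+q>\frac{(N+\alpha)(m-1)}{N-m}.
\end{equation}
Moreover, if $q>m-1$, then $q>\frac{\alpha(m-1)}{N-m}$.
\end{theorem}

\subsection{Existence of solutions in $\R^N$}

The restrictions on $q$ combine into
\begin{equation}\label{C2}
\begin{cases}
q>m-1-\frac{N-m-\alpha}{N}p&\mbox{ if }\alpha<N-m,\\[2pt]
q\geq m-1&\mbox{ if }\alpha=N-m,\\[2pt]
q>\frac{\alpha(m-1)}{N-m}&\mbox{ if }\alpha>N-m.
\end{cases}
\end{equation}

\begin{theorem}\label{t3}
Assume $N>m>1$, \eqref{C1} and \eqref{C2}. Let $\A=a(|\eta|)\eta/|\eta|$, where
either
\begin{itemize}
\item[\rm(i)] $\A$ is $(H_m)$, or
\item[\rm(ii)] $a\in C^1(0,\infty)$, and $a(t)\geq ct^{m-1}$ and
$ta'(t)\leq(m-1)a(t)$ for all small $t>0$.
\end{itemize}
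Then \eqref{main} has a bounded positive radial solution in $\R^N$.
\end{theorem}

Alternative (ii) is the hypothesis of \cite[Theorems 2.3 and 2.4]{GKS}, and both
theorems are contained in Theorem~\ref{t3}; see Remark~\ref{last}. Alternative
(i) is all that the classification requires.

\begin{corollary}\label{cor}
Let $\A$ be $(H_m)$ with $m>1$. If $m\geq N$, then \eqref{main} has no positive
solution. If $m<N$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{main} has a positive solution in $\R^N$;
\item[\rm(ii)] \eqref{main} has a positive solution in some exterior domain;
\item[\rm(iii)] \eqref{C1} and \eqref{C2} hold.
\end{itemize}
\end{corollary}

This is \cite[Corollary 2.5]{GKS}, without the assumptions made there that $a$
is $C^1$ and that $ta'(t)\leq(m-1)a(t)$ for small $t$.

\section{Preliminary Results}\label{s3}

From now on we write
$$
k=m-1,\qquad \gamma=\frac{N-m}{m-1},\qquad \beta=N-m-\alpha,
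$$
so that $\gamma k=\alpha+\beta$ and $(\gamma+1)k=N-1$.

Let $u$ be a positive solution of \eqref{main} and fix $\rho\geq1$ with
$\{|x|\geq\rho\}\subset\Omega$. For $R\geq2\rho$ put $D_R=\{R\leq|x|<2R\}$ and
$$
G(R)=\exp\Big(\frac1{|D_R|}\int_{D_R}\log u\Big),\qquad
S(R)=\int_{\rho<|y|<2R}u^p .
$$
Jensen's inequality gives
\begin{equation}\label{jensen}
\int_{D_R}u^s\geq |D_R|\,G(R)^s\quad\mbox{ for every }s\in\R.
\end{equation}
We take $s=p$, and we note that $S$ is positive and increasing and that
$|x-y|\leq4R$ on $B_{2R}\times B_{2R}$. This yields
\begin{equation}\label{lower}
S(R)\geq c\max\{1,R^NG(R)^p\},\qquad
f\geq cR^{\alpha-N}S(R)\,u^q\ \mbox{ in }D_R.
\end{equation}
By \eqref{jensen} and \eqref{tail} we also have
\begin{equation}\label{decay}
R^\alpha G(R)^p\leq CR^{\alpha-N}\int_{D_R}u^p\to0\quad\mbox{ as }R\to\infty.
\end{equation}

\begin{lemma}\label{mean}
If $\A$ is $W$-$m$-$C$, then
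\begin{equation}\label{key}
S(R)\,G(R)^{q-k}\leq CR^\beta\quad\mbox{ for all }R\geq2\rho.
\end{equation}
In particular, by \eqref{lower},
\begin{equation}\label{two}
G(R)^{q-k}\leq CR^\beta,\qquad G(R)^{p+q-k}\leq CR^{-\alpha-m}.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\phi\geq0$ supported in $\{R/2<|x|<4R\}$, with $\phi=1$ on $D_R$
and $|\nabla\phi|\leq C/R$. Set $\varphi=u^{-k}\phi^m$ and
$X=(\phi/u)^k|\A(x,u,\nabla u)|$. Coercivity and Young's inequality give
$$
\A(x,u,\nabla u)\cdot\nabla\varphi\leq mX|\nabla\phi|-kc_0X^{m'}
\leq C|\nabla\phi|^m .
$$
So \eqref{weak} implies
\begin{equation}\label{cacc}
\int_{D_R}fu^{-k}\leq CR^{N-m}.
\end{equation}
By \eqref{lower} and \eqref{jensen} with $s=q-k$, the left-hand side is at least
$cR^\alpha S(R)G(R)^{q-k}$.
\end{proof}

The next lemma only justifies a test function. It is not needed if
$u\in W^{1,m}_{loc}(\Omega)$.

\begin{lemma}\label{test}
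Let $\A$ be $(H_m)$. Suppose that $u$ satisfies items {\rm(a)} and {\rm(b)} of
Definition~\ref{sol} and that $E=\A(\nabla u)\cdot\nabla u$ is locally
integrable. Then \eqref{weak} holds for each nonnegative
$\varphi\in C_c(\Omega)\cap W^{1,1}(\Omega)$ with
$|\nabla\varphi|\leq C(1+|\nabla u|)$.
\end{lemma}

\begin{proof}
We may assume $|\nabla\varphi|\leq\max\{1,|\nabla u|\}$. Since $a$ is
nondecreasing, $\Phi(t)=\int_0^ta$ is convex, $\Phi(t)\leq ta(t)$, and
$a(t)s\leq ta(t)+\Phi(s)$ for $s,t\geq0$. Thus $\Phi(|\nabla\varphi|)$ is
integrable. By Jensen's inequality, the mollifications
$\varphi_j=\varrho_j*\varphi$ satisfy
$$
|\A(\nabla u)\cdot\nabla\varphi_j|\leq E+\varrho_j*\Phi(|\nabla\varphi|).
$$
The right-hand side converges in $L^1_{loc}$, while
$\nabla\varphi_j\to\nabla\varphi$ a.e.\ and $\varphi_j\to\varphi$ uniformly.
Hence we may pass to the limit in \eqref{weak}.
\end{proof}

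We now build radial functions from their flux.

\begin{lemma}\label{radial}
Let $\A$ be $(H_m)$ and $r_0\geq0$. Let $w\in C^1[r_0,\infty)$ be nonnegative and
bounded, with $w^{1/k}$ integrable, and put
$$
W(r)=\int_r^\infty w(s)^{1/k}\,ds,\qquad h(r)=r^{1-N}\big(r^{N-1}w(r)\big)'.
$$
\begin{itemize}
\item[\rm(i)] For each small $\e>0$ there is a radial Lipschitz function $v$ on
$\{|x|\geq r_0\}$ with
$$
\A(\nabla v)=-\e^kw(|x|)\frac{x}{|x|}\ \mbox{ a.e.},\qquad
c\e W(|x|)\leq v(x)\leq C\e W(|x|).
$$
In particular, $L_\A v=\e^kh(|x|)$ for $|x|>r_0$.
\item[\rm(ii)] Let $u$ be a positive solution of \eqref{main} and $r_0\geq\rho$.
If $h(|x|)\leq Cf(x)$ for $|x|>r_0$, then $u(x)\geq cW(|x|)$ for $|x|\geq r_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $0\leq s\leq1/M$ let $b(s)$ be the smallest $t\geq0$ with $a(t)=s$. The
function $b$ is increasing and $b\leq1$, so $(H_m)$ gives
$(s/M)^{1/k}\leq b(s)\leq(Ms)^{1/k}$. It suffices to take
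$$
v(x)=\int_{|x|}^\infty b\big(\e^kw(s)\big)\,ds .
$$

(ii) Since $u$ is continuous and $u,f>0$, we can fix $\e$ so small that $v<u$ on
$\{|x|=r_0\}$ and $\e^kh<f$ for $|x|>r_0$. Given $\delta>0$, let
$\varphi=(v-u-\delta)_+$ for $|x|>r_0$ and $\varphi=0$ elsewhere. As $v\to0$ at
infinity, $\varphi$ has compact support in $\{|x|>r_0\}$. By Lemma~\ref{test},
$$
\int(f-\e^kh)\varphi\leq
-\int_{\{\varphi>0\}}\big(\A(\nabla u)-\A(\nabla v)\big)\cdot(\nabla u-\nabla v)
\leq0,
$$
because
$(\A(\xi)-\A(\eta))\cdot(\xi-\eta)\geq(a(|\xi|)-a(|\eta|))(|\xi|-|\eta|)\geq0$.
Therefore $\varphi=0$, and letting $\delta\to0$ gives $u\geq v$.
\end{proof}

\begin{lemma}\label{riesz}
If $s>\alpha$ and $s\neq N$, then
$$
\int_{\R^N}\frac{(1+|y|)^{-s}}{|x-y|^{N-\alpha}}\,dy
\leq C(1+|x|)^{\alpha-\min\{s,N\}}\quad\mbox{ for all }x\in\R^N.
$$
\end{lemma}

\begin{proof}
Let $\lambda=1+|x|$. If $|x-y|\leq\lambda/2$, then $1+|y|\geq\lambda/2$.
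Otherwise $3|x-y|\geq\max\{\lambda,|y|\}$. The integral is therefore at most
$$
C\lambda^{\alpha-s}+C\lambda^{\alpha-N}\int_{|y|<\lambda}(1+|y|)^{-s}
+C\int_{|y|>\lambda}|y|^{\alpha-N-s}\leq C\lambda^{\alpha-\min\{s,N\}}.
\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

(i) Both $G(R)$ and $G(R)^{p+q-k}$ tend to $0$, by \eqref{decay} and
\eqref{two}. Hence $p+q>k$.

(ii) If $q=k$, then \eqref{two} gives $1\leq CR^\beta$, so $\beta\geq0$.

(iii) Let $q<k$. By (i), $\theta=(k-q)/p$ lies in $(0,1)$, and we must show that
$\beta>N\theta$. If not, \eqref{key} and \eqref{jensen} give
$$
S(R)\leq CR^\beta G(R)^{p\theta}\leq C\Big(\int_{D_R}u^p\Big)^\theta
\leq CS(R)^\theta .
$$
So $S$ is bounded, that is, $u^p$ is integrable on $\{|x|>\rho\}$. Then
$\int_{D_R}u^p\to0$, and the same chain of inequalities gives $S(R)\to0$. This
contradicts \eqref{lower}. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

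Let $\mu>0$ and $\mu\geq\gamma$. For $w=r^{-(\mu+1)k}$ we have $W=r^{-\mu}/\mu$
and $h=k(\gamma-\mu)r^{-\mu k-m}\leq0$. So Lemma~\ref{radial}(ii) gives
\begin{equation}\label{power}
u(x)\geq c|x|^{-\mu}\quad\mbox{ for }|x|\geq\rho.
\end{equation}
For $\mu=\alpha/p$ this bound would contradict \eqref{decay}. Hence
$\gamma>\alpha/p$, which means that $N>m$ and that the first inequality in
\eqref{C1} holds.

Suppose that one of the two remaining assertions fails, so that
\begin{equation}\label{bad}
\gamma(p+q)\leq N+\alpha,\qquad\mbox{or}\qquad q>k\ \mbox{ and }\
\gamma q\leq\alpha.
\end{equation}
Put $T(R)=R^\gamma G(R)$. Then $T\geq c$ by \eqref{power} with $\mu=\gamma$, and
\eqref{two} becomes
$$
T(R)^{q-k}\leq CR^{\gamma q-\alpha},\qquad
T(R)^{p+q-k}\leq CR^{\gamma(p+q)-N-\alpha}.
$$
Since $p+q>k$ by Theorem~\ref{t1}, either alternative in \eqref{bad} gives
$T\leq C$. As $c\leq T\leq C$, the first inequality now forces
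$\gamma q\geq\alpha$, so $q>0$. We may therefore insert $u\geq c|x|^{-\gamma}$
in \eqref{lower}. Using \eqref{bad} once more, we get
$$
f(x)\geq c|x|^{\alpha-N-\gamma q}\max\{1,|x|^{N-\gamma p}\}\geq c|x|^{-N}
\quad\mbox{ for }|x|\geq2\rho.
$$
Apply Lemma~\ref{radial}(ii) with $r_0=2\rho$ and $w=r^{1-N}\log r$. Here
$h=r^{-N}$ and $W\geq\gamma^{-1}r^{-\gamma}(\log r)^{1/k}$. It follows that
$T(R)\geq c(\log R)^{1/k}$, which contradicts $T\leq C$. \qed

\section{Proofs of Theorem \ref{t3} and Corollary \ref{cor}}\label{s6}

\noindent{\bf Proof of Theorem \ref{t3}.}
Put $d=p+q-k$. Condition \eqref{C1} says that $\gamma p>\alpha$ and
$\gamma d>\alpha+m$; in particular $d>0$.

\medskip
\noindent{\bf Step 1: the decay rate.} We choose $\mu$ with
\begin{equation}\label{mu}
\alpha/p<\mu<\gamma,\qquad \mu p\neq N,\qquad
\mu(q-k)+\beta\geq0,\qquad \mu d\geq\alpha+m .
\end{equation}
The last two conditions are those that \eqref{two} imposes on $G(R)=R^{-\mu}$.

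If $q\geq k$, any $\mu$ slightly below $\gamma$ will do. Indeed, the third
condition is trivial when $\beta\geq0$, and when $\beta<0$ we have
$\gamma(q-k)+\beta=\gamma q-\alpha>0$ by \eqref{C2}.

If $q<k$, then \eqref{C2} forces $\beta>0$ and $\beta p>N(k-q)$. Since $d<p$, the
number $\mu_0=(\alpha+m)/d$ lies in $(\alpha/p,\gamma)$, and
$\mu_0(q-k)+\beta=(\beta p-N(k-q))/d>0$. So any $\mu$ slightly above $\mu_0$ will
do.

\medskip
\noindent{\bf Step 2: the profile.} Let $r=|x|$ and $\nu=\mu k+m$, so that
$1<\nu<N$. For each small $\e>0$ we construct a radial Lipschitz function $u$ on
$\R^N$ with
\begin{equation}\label{profile}
c\e(1+r)^{-\mu}\leq u\leq C\e(1+r)^{-\mu},\qquad
L_\A u\geq c\e^k(1+r)^{-\nu}.
\end{equation}
In case (i), take the function given by Lemma~\ref{radial}(i) for $r_0=0$ and
$w=r(1+r)^{-\nu}$. Its flux $-\e^kx(1+r)^{-\nu}$ is $C^1$ in $\R^N$, and
$h\geq(N-\nu)(1+r)^{-\nu}$. Since $w^{1/k}\sim r^{-\mu-1}$ at infinity, $W$ is
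comparable to $(1+r)^{-\mu}$. This gives \eqref{profile}.

In case (ii), take $u=\e(1+r)^{-\mu}$ as in \cite{GKS}. With
$t=\e\mu(1+r)^{-\mu-1}$, which is uniformly small,
$$
L_\A u=\frac{N-1}{r}\,a(t)-\frac{\mu+1}{1+r}\,ta'(t)
\geq\frac{k(\gamma-\mu)}{1+r}\,a(t)\geq c\e^k(1+r)^{-\nu}.
$$
The flux is bounded near the origin and $N\geq2$, so this holds weakly in all of
$\R^N$.

\medskip
\noindent{\bf Step 3: conclusion.} Condition \eqref{tail} holds because
$\mu p>\alpha$. By \eqref{profile}, Lemma~\ref{riesz} and \eqref{mu},
$$
(I_\alpha*u^p)u^q\leq C\e^{p+q}(1+r)^{\alpha-\min\{\mu p,N\}-\mu q}
\leq C\e^{p+q}(1+r)^{-\nu}.
$$
Since $p+q>k$, the right-hand side is at most $L_\A u$ when $\e$ is small. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Theorem~\ref{t2} covers the case $m\geq N$, so let $m<N$. Restricting a solution
to a smaller domain decreases the convolution, so (i) implies (ii).
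Theorem~\ref{t3} shows that (iii) implies (i).

Assume (ii). Theorem~\ref{t2} gives \eqref{C1}. If $\beta>0$, then \eqref{C2} is
trivial for $q\geq k$ and is Theorem~\ref{t1}(iii) for $q<k$. If $\beta\leq0$,
then Theorem~\ref{t1}(iii) excludes $q<k$. If $\beta<0$, then
Theorem~\ref{t1}(ii) also excludes $q=k$, and Theorem~\ref{t2} gives
$\gamma q>\alpha$. Thus \eqref{C2} holds in every case. \qed

\begin{remark}\label{last}\rm
The three ranges of exponents in \cite[Theorems 2.3 and 2.4]{GKS} satisfy
\eqref{C1} and \eqref{C2}. This is immediate for the first range, $\beta=0$,
$q=k$, $\gamma p>N$. In the second, $\gamma p\geq N$ and $q>k-\beta p/N$. These
give $d>(\alpha+m)p/N\geq(\alpha+m)/\gamma$ and, when $\beta<0$, also
$q>k-\beta/\gamma=\alpha/\gamma$. The third range is \eqref{C1} together with
$\gamma q>\alpha$. Here only $\beta>0$ needs checking, and then
$q-k>\max\{-\beta/\gamma,\,(\alpha+m)/\gamma-p\}\geq-\beta p/N$.
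\end{remark}

\end{document}
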